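\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dimensionally restricted maps]
{An elementary construction of dimensionally restricted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite-dimensional maps, $0$-dimensional maps, $C$-space}
\subjclass[2020]{Primary 54F45; Secondary 54C35, 55M10}

\begin{abstract}
Tuncali and Valov proved that for a closed $n$-dimensional map
$f\colon X\to Y$ of a metrizable space onto a metrizable $C$-space, every map
$X\to\I^n$ can be approximated by maps $g$ with $\dim(f\times g)=0$. We give a
short proof in which $g$ is obtained from a single series of Urysohn functions.
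It uses no selection theorems, $Z$-sets or Baire category. We recover their
theorem in full, as well as their extension of Toru\'nczyk's decomposition
theorem, and obtain density in the source limitation topology for all
$\sigma$-closed maps.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff, maps are continuous and $\I=[0,1]$. The
purpose of this note is to give elementary proofs of two theorems of Tuncali
and Valov \cite[Theorems 1.3 and 1.4]{tv}.

\begin{thm}[Tuncali--Valov]\label{light}
Suppose that $X$ and $Y$ are metrizable, $Y$ is a $C$-space and
$f\colon X\to Y$ satisfies $\dim f=n$. Put
\[
\mathcal G=\{g\in C(X,\I^n):\dim(f\times g)=0\}.
\]
If $f$ is closed, then $\mathcal G$ is uniformly dense in $C(X,\I^n)$. If $f$
is $\sigma$-perfect, then $\mathcal G$ is a dense $G_\delta$-set in the source
limitation topology.
\end{thm}

\begin{thm}[Tuncali--Valov]\label{decomp}
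Suppose that $X$ and $Y$ are metrizable, $Y$ is a $C$-space and
$f\colon X\to Y$ is $\sigma$-closed with $\dim f=n$. If $0\le k\le n-1$, then
$X$ has an $F_\sigma$-subset $A_k$ with $\dim A_k\le k$ and
$\dim f|(X\setminus A_k)=n-k-1$.
\end{thm}

Here $\dim f$ is the supremum of the covering dimensions of the fibers of $f$,
and $(f\times g)(x)=(f(x),g(x))$. The map $f$ is \emph{$\sigma$-closed}
(\emph{$\sigma$-perfect}) if $X$ has a countable closed cover $\{X_j\}$ such
that all the maps $f|X_j\colon X_j\to Y$ are closed (perfect). Passing to
finite unions, we can always take this cover to be increasing. We call $Y$ a
\emph{$C$-space} \cite{ag} if, given open covers $\omega_1,\omega_2,\dots$ of
$Y$, one can cover $Y$ by the members of disjoint open families
$\gamma_1,\gamma_2,\dots$, where $\gamma_j$ refines $\omega_j$. A subset of
$C(X,\I^n)$ is open in the \emph{source limitation topology} if, together with
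each of its elements $g$, it contains all $g'$ with $|g'-g|\le\alpha$ for some
map $\alpha\colon X\to(0,\infty)$. The choice of the norm $|\cdot|$ on $\R^n$
is immaterial, and we use the maximum norm.

When $Y$ is finite-dimensional, Theorem~\ref{light} goes back to Pasynkov
\cite{p} for compacta, and Theorem~\ref{decomp} to Toru\'nczyk \cite{t} for
separable spaces. Sternfeld \cite{s} and Levin \cite{l} treated arbitrary
compacta at the cost of one dimension.

The proof of Theorem~\ref{light} in \cite{tv} deduces from results of Hurewicz
\cite{h}, Sternfeld and Levin that the maps which are bad on a given fiber form
a $Z$-set. It avoids these $Z$-sets by the Gutev--Valov selection theorem
\cite{gv} and then applies Baire's theorem. A further argument, based on
results of Vainstein and Kat\v etov, leads from perfect maps to closed ones.
The shorter account of the $\sigma$-perfect case in \cite[Theorem 4.1]{tv2}
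still rests on the $Z$-set lemma, the selection theorem and the results of
Hurewicz and Levin. The later density theorems \cite[Theorem 1.1]{bv} and
\cite[Theorem 1.3(ii)]{v} use simplicial approximation, and assume that one map
$g$ with $\dim(f\times g)=0$ is already given.

We construct the required map directly, in the same way for compact and
non-compact fibers. The construction gives somewhat more than is needed.

\begin{thm}\label{main}
Let $f\colon X\to Y$ be a $\sigma$-closed map of a metrizable space into a
metrizable $C$-space, with $\dim f\le n$. For any maps $g_0\colon X\to\I^n$ and
$\alpha\colon X\to(0,1]$ there is a map $g\colon X\to\I^n$ such that
$|g-g_0|\le\alpha$ and
\[
\dim(f\times g)^{-1}(T)\le0
\quad\text{whenever } T\subset Y\times\I^n \text{ and } \dim T\le 0.
\]
\end{thm}

The idea is the one behind the nowhere differentiable function of Weierstrass.
Near a fiber of $f$ we find a map which oscillates so fast that the set where
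it is close to a slowly varying map falls into small pieces. We then add up
such maps with geometrically decreasing weights. No term is spoiled by the
earlier ones, which are slow, or by the later ones, which are small. The
cut-off functions are defined on $Y$, so they do not affect the speed of
oscillation along a fiber. They can therefore be chosen last, by means of
property $C$.

Several ingredients are borrowed. Covers by $n+1$ disjoint families are
familiar from Ostrand's work \cite{o}, and Lemma~\ref{one} is a one-scale
relative of the theorems of Hurewicz \cite{h} and Kat\v etov \cite{k} on
$0$-dimensional maps into $\I^n$. Choosing all the covers recursively before
invoking property $C$ follows the proof of Uspenskij's selection theorem
\cite{u}. The evaluation $H(x)=H_{f(x)}(x)$ below appears in
\cite[Lemma 2.9]{tv}. The conclusion of Theorem~\ref{main} comes from a form of
Kat\v etov's uniform $0$-dimensionality; for closed $f$, the existence of a
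$\sigma$-uniformly $0$-dimensional map $f\times g$ was shown in
\cite[Theorem 3.1]{ttv}. None of these results is assumed here.

Section 2 contains the construction. Theorems~\ref{main} and \ref{light} are
proved in Section 3, and Theorem~\ref{decomp} in Section 4. Section 5 records
an application to non-metrizable $Y$.

\section{Finite-dimensional maps and equicontinuous families}

We use the following textbook facts about metrizable spaces
\cite[Chapter 4]{e2}. The last one is needed only for Theorem~\ref{decomp}.

\begin{itemize}
\item[(D1)] $\dim Z\le0$ iff every open cover of $Z$ has a disjoint open
refinement, iff $Z$ has a $\sigma$-discrete base of clopen sets.
\item[(D2)] $\dim Z\le n$ iff $Z$ is a union of $n+1$ subsets of dimension
$\le0$.
\item[(D3)] The inequality $\dim\le n$ passes to subspaces and to countable
unions of closed sets.
\item[(D4)] $\dim(Z\times Z')\le\dim Z+\dim Z'$ for non-empty $Z,Z'$. Every
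$0$-dimensional subset of $Z$ lies in a $0$-dimensional $G_\delta$-subset of
$Z$.
\end{itemize}

Call a subset $Z$ of a metric space $X$ \emph{$\varepsilon$-split} if it can be
partitioned into relatively open sets of diameter $<\varepsilon$. Subsets of
$\varepsilon$-split sets are $\varepsilon$-split, and so is any set covered by
finitely many relatively clopen $\varepsilon$-split subsets. By (D1),
$\dim Z\le0$ iff $Z$ is $\varepsilon$-split for every $\varepsilon>0$.

The members $W$ of a relatively open partition of $Z$ can be enlarged to
disjoint open subsets of $X$. To do so, replace $W$ by the union of open balls
$B(x,r_x)$, $x\in W$, where $B(x,2r_x)\cap Z\subset W$. Taking the radii small,
we see that every $\varepsilon$-split set has an $\varepsilon$-split open
neighborhood. We also see that a set of dimension $\le0$ can be covered by a
disjoint open family in $X$ refining any given open cover of $X$.

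As usual, $\E\subset C(X,\R^n)$ is \emph{equicontinuous} if for every $\eta>0$
each point of $X$ has a neighborhood $U$ with $\diam u(U)\le\eta$ for all
$u\in\E$.

In this section $X$ is a metric space, $Y$ is a non-empty paracompact
$C$-space, and $f\colon X\to Y$ is a map with $\dim f\le n$.

\begin{thm}\label{series}
Let $X_1,X_2,\dots$ be closed subsets of $X$ such that the maps
$f|X_j\colon X_j\to Y$ are closed, and let $\E\subset C(X,\R^n)$ be
equicontinuous. There is a map $H\colon X\to\I^n$ with the following property.
Each $y\in Y$ has, for infinitely many $j$, a neighborhood $V$ such that all
the sets
\[
\{x\in X_j\cap f^{-1}(V):|H(x)-u(x)|\le 6^{-j}/40\},\qquad u\in\E,
\]
are $1/j$-split.
\end{thm}

The map $H$ will be the sum of a series. The next two lemmas provide its terms,
and the third its coefficients.

\begin{lem}\label{one}
Let $K\subset X$ be closed with $\dim K\le n$, let $\E\subset C(X,\R^n)$ be
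equicontinuous, and let $\varepsilon>0$. There are an open set $O\supset K$ and
a map $h\colon X\to\I^n$ such that $\{x\in O:|h(x)-u(x)|\le1/4\}$ is
$\varepsilon$-split for every $u\in\E$.
\end{lem}

\begin{proof}
Cover $X$ by open sets $U$ such that $\diam U<\varepsilon$ and
$\diam u(U)\le1/4$ for all $u\in\E$. By (D2), there are disjoint open families
$\gamma_0,\dots,\gamma_n$ in $X$ which refine this cover and together cover
$K$. Put $U_i=\bigcup\gamma_i$, and choose open sets $O_i$ with
$\overline{O_i}\subset U_i$ and $K\subset O=O_0\cup\dots\cup O_n$. Let
$h=(h_1,\dots,h_n)$, where $h_i\colon X\to\I$ equals $1$ on $O_i$ and $0$
outside $U_i$.

Fix $u\in\E$ and let $Z=\{x\in O:|h(x)-u(x)|\le1/4\}$. For $1\le i\le n$, let
$Z_i$ be the union of those sets $Z\cap U$, $U\in\gamma_i$, which meet $O_i$.
On each of them $h_i$ takes the value $1$ and varies by at most $3/4$. Hence
$h_i\ge1/4$ on $Z_i$, and so $\overline{Z_i}\subset U_i$. Since $Z_i$ is clopen
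in $Z\cap U_i$, it follows that $Z_i$ is clopen in $Z$.

As $Z\cap O_i\subset Z_i$, the remaining clopen set
$Z_0=Z\setminus(Z_1\cup\dots\cup Z_n)$ lies in $O_0$. Thus for every
$i=0,\dots,n$ the set $Z_i$ is covered by $\gamma_i$, and is therefore
$\varepsilon$-split. Consequently, $Z$ is $\varepsilon$-split.
\end{proof}

\begin{lem}\label{cover}
Let $F\subset X$ be a closed set such that $f|F\colon F\to Y$ is closed, and
let $\E$ and $\varepsilon$ be as in Lemma~\ref{one}. There are an open cover
$\{V_s:s\in S\}$ of $Y$ and an equicontinuous family
$\{h_s:s\in S\}\subset C(X,\I^n)$ such that all the sets
\[
\{x\in F\cap f^{-1}(V_s):|h_s(x)-u(x)|\le1/4\},\qquad s\in S,\ u\in\E,
\]
are $\varepsilon$-split.
\end{lem}

\begin{proof}
For each $y\in Y$ apply Lemma~\ref{one} to $K=F\cap f^{-1}(y)$. Then
$G=Y\setminus f(F\setminus O)$ is an open neighborhood of $y$ with
$F\cap f^{-1}(G)\subset O$. This gives an open cover $\{G_s\}$ and maps $h_s$
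with all the required properties except equicontinuity.

By paracompactness, we may assume that $\{G_s\}$ is locally finite, and choose
an open cover $\{V_s\}$ with $\overline{V_s}\subset G_s$. Multiply $h_s$ by
$\mu_s\circ f$, where $\mu_s\colon Y\to\I$ equals $1$ on $V_s$ and $0$ outside
$G_s$. This does not change $h_s$ on $f^{-1}(V_s)$. Near any point of $X$ all
but finitely many of the new maps vanish, so they form an equicontinuous
family.
\end{proof}

\begin{lem}\label{coeff}
Let $\{V_s:s\in S_j\}$, $j\ge1$, be open covers of $Y$ with pairwise disjoint
index sets $S_j$. There are maps $\lambda_s\colon Y\to\I$, vanishing outside
$V_s$, such that:
\begin{itemize}
\item[(a)] for each $j$, the sets $\{\lambda_s>0\}$, $s\in S_j$, form a
disjoint locally finite family;
\item[(b)] for each $y\in Y$ there are infinitely many $j$ such that
$\lambda_s(y)=1$ for some $s\in S_j$.
\end{itemize}
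\end{lem}

\begin{proof}
Partition the positive integers into infinitely many infinite sets, and treat
each of these sets $N$ separately. Property $C$ gives open sets
$W_s\subset V_s$, $s\in\bigcup_{j\in N}S_j$, which cover $Y$ and are pairwise
disjoint within each $S_j$. (Assign each member of the $j$th disjoint family to
one $V_s$, $s\in S_j$, containing it, and let $W_s$ be the union of the members
assigned to $V_s$.) Take a locally finite partition of unity $\{\nu_s\}$ with
$\nu_s=0$ outside $W_s$, and put $\lambda_s=\nu_s/\max_r\nu_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
Put $\E_1=\E$. Given an equicontinuous family $\E_j$, apply Lemma~\ref{cover}
to the set $X_j$, the family $6^j\E_j$ and $\varepsilon=1/j$. We obtain an open
cover $\{V_s:s\in S_j\}$ of $Y$ and an equicontinuous family
$\{h_s:s\in S_j\}\subset C(X,\I^n)$ such that the sets
\begin{equation}\label{split}
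\{x\in X_j\cap f^{-1}(V_s):|h_s(x)-6^jv(x)|\le1/4\},
\qquad s\in S_j,\ v\in\E_j,
\end{equation}
are $1/j$-split. Continue with the equicontinuous family
\[
\E_{j+1}=\{v-ch_s: v\in\E_j,\ s\in S_j,\ 0\le c\le1\}.
\]

When all the covers have been constructed, take the maps $\lambda_s$ from
Lemma~\ref{coeff} and define
\[
H_y=\sum_{j=1}^\infty6^{-j}\sum_{s\in S_j}\lambda_s(y)h_s\quad(y\in Y),
\qquad H(x)=H_{f(x)}(x).
\]
By (a), each inner sum is locally finite in $y$ and has at most one non-zero
term. So $H_y\in C(X,\I^n)$, and $y\mapsto H_y$ is continuous for the supremum
norm $\|\cdot\|$. Hence $H\in C(X,\I^n)$.

Fix $y$, and let $j$ and $s\in S_j$ satisfy $\lambda_s(y)=1$. By (b), this
happens for infinitely many $j$. Write
\[
H_y=P+6^{-j}h_s+R,
\]
where $P$ is the sum of the first $j-1$ terms of the series and $R$ is the sum
of the terms after the $j$th. Then $\|R\|\le6^{-j}/5$. Choose a neighborhood
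$V\subset V_s$ of $y$ with $\|H_{y'}-H_y\|\le6^{-j}/40$ for all $y'\in V$.

Let $u\in\E$. By (a) and the definition of the families $\E_i$, the map $v=u-P$
belongs to $\E_j$. Moreover,
\[
6^{-j}h_s-v=(H_y-H)+(H-u)-R.
\]
So if $x\in X_j\cap f^{-1}(V)$ and $|H(x)-u(x)|\le6^{-j}/40$, then
\[
|h_s(x)-6^jv(x)|\le\frac1{40}+\frac1{40}+\frac15=\frac14 .
\]
Thus all such points $x$ lie in the $1/j$-split set \eqref{split}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{light}}

Fix compatible metrics on $X$ and $Y$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\{X_j\}$ be an increasing closed cover of $X$ with all
$f|X_j\colon X_j\to Y$ closed. Replacing $X_j$ by
$X_j\cap\{\alpha\ge1/j\}$, we may assume that $\alpha\ge1/j$ on $X_j$. The maps
\[
u_t=\frac{t-(1-\alpha)g_0}{\alpha},\qquad t\in\I^n,
\]
form an equicontinuous family. Let $H$ be given by Theorem~\ref{series} for
this family, and put
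\[
g=(1-\alpha)g_0+\alpha H,\qquad \varphi=f\times g.
\]
Then $g\in C(X,\I^n)$ and $|g-g_0|\le\alpha$. On $X_j$ we have
\[
|H-u_t|=|g-t|/\alpha\le j\,|g-t|.
\]

Fix $m\ge1$. Given $(y,t)\in Y\times\I^n$, take $j\ge m$ and $V$ as in
Theorem~\ref{series}, and let
$W=V\times\{t'\in\I^n: j|t'-t|<6^{-j}/40\}$. This is a neighborhood of $(y,t)$,
and $X_m\cap\varphi^{-1}(W)$ is $1/m$-split.

If $\dim T\le0$, then by (D1) we can partition $T$ into relatively open sets,
each contained in such a $W$. Taking preimages shows that
$X_m\cap\varphi^{-1}(T)$ is $1/m$-split. These sets increase with $m$, so each
of them is $\varepsilon$-split for all $\varepsilon>0$, and has dimension
$\le0$. By (D3), $\dim\varphi^{-1}(T)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{light}]
Both density statements follow from Theorem~\ref{main}, applied to one-point
sets $T$. It remains to see that $\mathcal G$ is a $G_\delta$-set when $f$ is
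$\sigma$-perfect. This is a Lebesgue number argument; compare
\cite[Lemma 2.5]{tv}.

Let $\{X_m\}$ be an increasing closed cover of $X$ with all
$f|X_m\colon X_m\to Y$ perfect. Let $\mathcal G_m$ consist of the maps $g$ for
which all fibers of $(f\times g)|X_m$ are $1/m$-split. By (D1) and (D3),
$\mathcal G=\bigcap_m\mathcal G_m$. We show that each $\mathcal G_m$ is open.

Let $g\in\mathcal G_m$ and $\varphi=f\times g$, and give $Y\times\I^n$ the
maximum metric $\rho$. For $p\in Y\times\I^n$ put
\[
r(p)=\sup\{a\in(0,1]: X_m\cap\varphi^{-1}(B(p,a))\text{ is $1/m$-split}\}.
\]
Since $f|X_m$ is perfect, so is $\varphi|X_m$ \cite[Section 3.7]{e1}. In
particular, $\varphi|X_m$ is closed. Each of its fibers has a $1/m$-split open
neighborhood, so $r(p)$ is defined and positive. By the triangle inequality,
$r$ is $1$-Lipschitz.

Suppose that $g'\in C(X,\I^n)$ and $|g'-g|\le(r\circ\varphi)/3$. If
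$(f\times g')(x)=p$, then $\delta=\rho(\varphi(x),p)$ satisfies
$\delta\le(r(p)+\delta)/3$, that is, $\delta\le r(p)/2$. So the fiber of
$(f\times g')|X_m$ over $p$ lies in the $1/m$-split set
$X_m\cap\varphi^{-1}(B(p,2r(p)/3))$. Hence $g'\in\mathcal G_m$.
\end{proof}

\section{Proof of Theorem \ref{decomp}}

Following \cite{s} and \cite{tv}, we pull back a suitable subset of
$Y\times\I^n$. The next lemma is the essential case of \cite[Lemma 4.1]{tv},
where it is obtained from Milyutin maps and Michael's $0$-dimensional selection
theorem. Here is a direct proof.

\begin{lem}\label{dense}
For every metrizable space $Y$ there is an $F_\sigma$-set $E\subset Y\times\I$
such that $\dim E\le0$ and each section $E_y=\{t:(y,t)\in E\}$ is dense in
$\I$.
\end{lem}

\begin{proof}
Every rational subinterval of $\I$ contains a Cantor set $\Delta$. By (D3), it
therefore suffices to find a closed set $D\subset Y\times\Delta$ of dimension
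$\le0$ which projects onto $Y$.

Let $\bigcup_m\mathcal B_m$ be a base of $Y$ with each $\mathcal B_m$ discrete,
and let $v_m\colon Y\to\I$ be positive exactly on the union of the members of
$\mathcal B_m$. Take a continuous surjection $(p_m)\colon\Delta\to\I^{\N}$ and
put
\[
D=\{(y,t)\in Y\times\Delta: v_m(y)=p_m(t)\text{ for all }m\}.
\]
This set is closed and projects onto $Y$. Consider the countably many pairs
$(m,L)$ such that $L$ is clopen in $\Delta$ and $p_m>0$ on $L$. For each pair,
the sets $D\cap(W\times L)$, $W\in\mathcal B_m$, form an open partition of the
clopen subset $D\cap(Y\times L)$ of $D$. So they form a discrete clopen family
in $D$. Together these families are a base of $D$, because $(y,t)\in D$ and
$y\in W\in\mathcal B_m$ imply $p_m(t)>0$. By (D1), $\dim D\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
Take $g$ from Theorem~\ref{main}, for any $g_0$ and $\alpha$, and $E$ from
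Lemma~\ref{dense}. Put $\varphi=f\times g$ and
\[
B=\bigcup_{i=1}^n\{(y,t_1,\dots,t_n)\in Y\times\I^n:(y,t_i)\in E\}.
\]
This is a union of $n$ sets of type $F_\sigma$, each homeomorphic to
$E\times\I^{n-1}$. So $\dim B\le n-1$ by (D3) and (D4). By (D2) and the choice
of $g$, the $F_\sigma$-set $A=\varphi^{-1}(B)$ is a union of sets
$N_1,\dots,N_n$ of dimension $\le0$. Since $\I\setminus E_y$ contains no
interval, the sets
\[
f^{-1}(y)\setminus A=\varphi^{-1}\big(\{y\}\times(\I\setminus E_y)^n\big),
\qquad y\in Y,
\]
also have dimension $\le0$.

Enlarge each $N_i$ with $i>k+1$ to a $G_\delta$-set $G_i\subset X$ of dimension
$\le0$, and let $A_k=A\setminus\bigcup_{i>k+1}G_i$. This is an $F_\sigma$-set
contained in $N_1\cup\dots\cup N_{k+1}$, so $\dim A_k\le k$. Each
$f^{-1}(y)\setminus A_k$ is covered by $f^{-1}(y)\setminus A$ and the $n-k-1$
sets $G_i$. Hence $\dim f|(X\setminus A_k)\le n-k-1$. If this inequality were
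strict, every fiber of $f$ would be a union of $n$ sets of dimension $\le0$,
contrary to $\dim f=n$.
\end{proof}

\section{An application}

For paracompact $Y$, uniform density was obtained in
\cite[Corollary 5.6]{tv} under the assumption that the fibers of $f$ are second
countable. Our construction removes this assumption and gives density in the
finer topology.

\begin{cor}
Let $f$ be a $\sigma$-closed map of a metrizable space $X$ into a paracompact
$C$-space $Y$, with $\dim f\le n$. Then the maps $g$ with
$\dim(f\times g)\le0$ are dense in $C(X,\I^n)$ for the source limitation
topology.
\end{cor}

\begin{proof}
Theorem~\ref{series} holds for paracompact $Y$. In the proof of
Theorem~\ref{main}, the metrizability of $Y$ was used only to partition $T$,
and this step is unnecessary when $T$ is a point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag}
D.~F.~Addis and J.~H.~Gresham, \emph{A class of infinite-dimensional spaces. I.
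Dimension theory and Alexandroff's problem}, Fund. Math. \textbf{101} (1978),
195--205.

\bibitem{bv}
T.~Banakh and V.~Valov, \emph{Approximation by light maps and parametric Lelek
maps}, arXiv:0801.3107.

\bibitem{e1}
R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{e2}
R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann,
Lemgo, 1995.

\bibitem{gv}
V.~Gutev and V.~Valov, \emph{Continuous selections and $C$-spaces}, Proc. Amer.
Math. Soc. \textbf{130} (2002), 233--242.

\bibitem{h}
W.~Hurewicz, \emph{\"Uber Abbildungen von endlichdimensionalen R\"aumen auf
Teilmengen Cartesischer R\"aume}, Sitzungsber. Preuss. Akad. Wiss. (1933),
754--768.

\bibitem{k}
M.~Kat\v etov, \emph{On the dimension of non-separable spaces I}, Czechoslovak
Math. J. \textbf{2} (1952), 333--368 (in Russian).

\bibitem{l}
M.~Levin, \emph{Bing maps and finite-dimensional maps}, Fund. Math.
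\textbf{151} (1996), 47--52.

\bibitem{o}
P.~A.~Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13},
Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{p}
B.~A.~Pasynkov, \emph{On geometry of continuous maps of finite-dimensional
compact metric spaces}, Proc. Steklov Inst. Math. \textbf{212} (1996),
138--162.

\bibitem{s}
Y.~Sternfeld, \emph{On finite-dimensional maps and other maps with ``small''
fibers}, Fund. Math. \textbf{147} (1995), 127--133.

\bibitem{t}
H.~Toru\'nczyk, \emph{Finite-to-one restrictions of continuous functions},
Fund. Math. \textbf{125} (1985), 237--249.

\bibitem{ttv}
H.~M.~Tuncali, E.~D.~Tymchatyn and V.~Valov, \emph{Extensional dimension and
completion of maps}, arXiv:math/0308219.

\bibitem{tv}
H.~M.~Tuncali and V.~Valov, \emph{On dimensionally restricted maps}, Fund.
Math. \textbf{175} (2002), 35--52. Statements are numbered as in
arXiv:math/0111154.

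\bibitem{tv2}
H.~M.~Tuncali and V.~Valov, \emph{On regularly branched maps},
arXiv:math/0301293.

\bibitem{u}
V.~V.~Uspenskij, \emph{A selection theorem for $C$-spaces}, Topology Appl.
\textbf{85} (1998), 351--374.

\bibitem{v}
V.~Valov, \emph{Maps with dimensionally restricted fibers}, arXiv:1101.0155.

\end{thebibliography}

\end{document}
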